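\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\hL}{\mathfrak h_L}

\title{The Laplacian analogue of Shearer's theorem\\
and half-lines of $B_\alpha$-limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_\alpha(G)=(1-\alpha)D(G)+(2\alpha-1)A(G)$, and let $\tau_0(\alpha)$ be
the limit of the $B_\alpha$-spectral radii of the starlike trees $T_{1,m,m}$.
We prove that, for $\alpha=0$ and for $2/3\le\alpha\le1$, every real number
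at least $\tau_0(\alpha)$ is a limit point of $B_\alpha$-spectral radii of
trees. In particular, every number at least $4.382975\ldots$ is a Laplacian
and a signless Laplacian limit point. This proves two conjectures of Wang,
Wang and Brunetti and completes the determination of the limit points for both
matrices. The best previous half-line was $[29/5,\infty)$, obtained from graphs
with cycles and a computer certificate. The present proof needs no computer.
For every other $\alpha\ne1/2$ we lower the known threshold, and we locate the
start of the half-line up to an absolute additive constant.
\end{abstract}

\section{Introduction}

For a finite simple graph $G$ with adjacency matrix $A$ and degree matrix $D$,
put $L=D-A$ and $Q=D+A$. We study the family
\[
 B_\alpha(G)=(1-\alpha)D+(2\alpha-1)A,\qquad 0\le\alpha\le1,
\]
of Samanta, Deepshikha and Das \cite{SDD}, which includes $B_0=L$,
$B_{2/3}=Q/3$ and $B_1=A$.

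\begin{definition}
A \emph{$B_\alpha$-limit point} is the limit of a convergent sequence of
pairwise distinct $B_\alpha$-spectral radii of graphs. These numbers form the
set $\mathcal L_B(\alpha)$.
\end{definition}

Hoffman \cite{Hoffman} listed the adjacency limit points below
$\sqrt{2+\sqrt5}$, and Shearer \cite{Shearer} showed that all larger numbers
are limit points. Guo \cite{Guo} proved the Laplacian counterpart of Hoffman's
theorem: the limit points below $\hL=4.382975\ldots$ form an explicit sequence
$4=\beta_0<\beta_1<\cdots$ tending to $\hL$. The same holds for $Q$; see
\cite[Theorem~4.1]{WWB}. Wang, Wang and Brunetti
\cite[Conjectures~1 and~2]{WWB} conjectured the counterparts of Shearer's
theorem for $L$ and $Q$. Belardo, Oliveira and Trevisan \cite{BOT} showed
that Shearer's greedy construction does not prove them.

The closest earlier work is that of Belardo, Huntington, Oliveira and Trevisan
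\cite{BHOT}. For $\alpha\ne1/2$ write
\[
 a_\alpha=1-\alpha,\qquad b_\alpha=|2\alpha-1|,\qquad c=a_\alpha/b_\alpha .
\]
Building on an interpolation of Alon and Wei \cite{AlonWei}, they prove
\cite[Theorem~1.2]{BHOT} that, for each integer $d\ge3$, every point of
\begin{equation}\label{eq:Id}
 \bigl[a_\alpha d+2b_\alpha\sqrt{d-1},\ (a_\alpha+b_\alpha)d\bigr]
\end{equation}
is a limit point realized by connected bipartite graphs. These intervals cover
the half-line starting at
\[
 \Gamma(\alpha)=a_\alpha d_\alpha+2b_\alpha\sqrt{d_\alpha-1},\qquad
 d_\alpha=\bigl\lceil c+2+2\sqrt{c+1}\,\bigr\rceil .
\]
For $L$ and $Q$ they reach $[29/5,\infty)$ by means of a certified chain of
101 intervals.

Let $\tau_0(\alpha)$ be the limit of the $B_\alpha$-spectral radii of
$T_{1,m,m}$, the starlike tree with arms of lengths $1,m,m$. By
\cite[Theorem~4.4]{BHOT}, $\tau_0(\alpha)/b_\alpha$ is the only root
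$\lambda>2c+2$ of
\begin{equation}\label{eq:tau0}
 c+\frac1{\lambda-c}=\sqrt{(\lambda-2c)^2-4}.
\end{equation}
In particular $\tau_0(0)=3\tau_0(2/3)=\hL$. Our main result covers exactly the
parameters with $c\le1$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\alpha=0$ or $2/3\le\alpha\le1$. Then every point of
$[\tau_0(\alpha),\infty)$ is a limit of pairwise distinct $B_\alpha$-spectral
radii of trees.
\end{theorem}

Together with the results below $\hL$ quoted above, this gives a complete
answer for the two Laplacians.

\begin{corollary}[Laplacian and signless Laplacian limit points]
For each of $L$ and $Q$, the set of limit points of spectral radii of graphs is
\[
 \{\beta_0,\beta_1,\beta_2,\ldots\}\cup[\hL,\infty).
\]
\end{corollary}

Since $A_\beta=\beta D+(1-\beta)A$ is a positive multiple of
$B_{1/(1+\beta)}$, the half-line above the $T_{1,m,m}$ limit also consists of
$A_\beta$-limit points whenever $0\le\beta\le1/2$. Oliveira and Trevisan
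\cite{OT} had proved this for $\beta<1-2/\sqrt5\approx0.106$.

Our second result concerns the other parameters. Let $\Gamma^*(\alpha)$ be the
infimum of the numbers $x$ with $[x,\infty)\subseteq\mathcal L_B(\alpha)$.

\begin{theorem}[The start of the half-line]\label{thm:onset}
If $\alpha\ne1/2$ and $c\ge1$, then
\[
 a_\alpha(\lfloor c\rfloor+1)<\Gamma^*(\alpha)\le
 a_\alpha(\lceil c\rceil+2)+2b_\alpha\sqrt{\lceil c\rceil+1}.
\]
Every number from the upper bound on is realized by connected bipartite graphs.
\end{theorem}

The upper bound is always smaller than $\Gamma(\alpha)$. As $\alpha\to1/2$ we
get $\Gamma^*(\alpha)=a_\alpha^2/b_\alpha+O(1)$, while
$\Gamma(\alpha)-\Gamma^*(\alpha)\to\infty$. Theorem~\ref{thm:onset} also shows
that Theorem~\ref{thm:main} needs some restriction on $\alpha$: if $c\ge3$,
then $\Gamma^*(\alpha)>4a_\alpha\ge3(a_\alpha+b_\alpha)\ge\tau_0(\alpha)$.

Both half-lines are obtained by contradiction. Section~\ref{sec:rooted} attaches
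a closed set of pivot values to a number that is not approximated by trees.
Section~\ref{sec:branch} fills this set by sums of branches, when such sums are
available; for $L$ this means $\lambda>9/2$. Section~\ref{sec:cat} treats the
remaining range with caterpillars and finishes the proof of
Theorem~\ref{thm:main}. The use of sums of Cantor sets, and the comparison of a
gap with the adjacent part of the set, go back to Hall \cite{Hall} and
Newhouse \cite{Newhouse}. Section~\ref{sec:onset} proves
Theorem~\ref{thm:onset}.

\section{Pivots of rooted trees}\label{sec:rooted}

Put $H_c(G)=cD(G)+A(G)$, and let $\rho_c(G)$ be its spectral radius. If $G$ is
bipartite, changing signs on one class shows that the spectral radius of
$B_\alpha(G)$ is $b_\alpha\rho_c(G)$. A set that is dense in a half-line
accumulates at each of its points. Hence Theorem~\ref{thm:main} follows once we
derive a contradiction from the following assumption, which is in force until
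the end of Section~\ref{sec:cat}:
\begin{equation}\label{eq:hyp}
 0\le c\le1,\quad \lambda>\tau_0(\alpha)/b_\alpha,\quad
 |\rho_c(T)-\lambda|\ge\varepsilon>0\ \text{ for every tree }T.
\end{equation}
Write $\lambda=2c+\theta+t$ with $\theta>1$ and $t=1/\theta$, and set
\[
 K=\theta^2,\qquad \mu=\frac{c+t}{\theta-t},\qquad
 f(x)=\frac{x}{K-(K-1)x},\qquad \omega(x)=\frac{x}{1-x}.
\]
Then
\begin{equation}\label{eq:basic}
 \omega(f(x))=\frac{\omega(x)}K,\qquad
 \mu(\theta-1)=\frac{c+t}{1+t}\le1 .
\end{equation}

We use elimination from the leaves towards the root, as in \cite{JT}. Related
recursions appear in \cite{DZ}, and coordinates in which a path acts by scaling
appear in \cite{LLS}. If the root of $T$ has $k\ge0$ children, with subtrees
$T_1,\ldots,T_k$, define
\[
 P(T)=(k-1)\mu+\sum_{i=1}^kf(P(T_i)).
\]
Call $T$ \emph{admissible} if all the $T_i$ are admissible and $P(T)<1$.

Let $H^+(T)$ be $H_c(T)$ with $c$ added to the diagonal entry of the root. For
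admissible $T$, let $1/R(T)$ be the pivot of $\lambda I-H^+(T)$ at the root, so
that $1/R(T)=\lambda-c(k+1)-\sum_iR(T_i)$. Induction gives
\begin{equation}\label{eq:pivot}
 \frac1{R(T)}=\theta-(\theta-t)P(T)>0,\qquad
 R(T)=t+(\theta-t)f(P(T)),\qquad R(T)^2=f'(P(T)).
\end{equation}
Let $\PP$ be the closure of $\{P(T):T\text{ admissible}\}$.

\begin{lemma}\label{lem:P}
Put $\eta=\varepsilon/(\theta-t)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $|1-x-y|\ge\eta$ for all $x,y\in\PP$.
\item $-\mu,0\in\PP$, $\max\PP\le1-\eta$, and $f(\PP)\subseteq\PP$. If
$x,y\in\PP$ and $x+y+\mu<1$, then $x+y+\mu\in\PP$.
\item If $v_1\cdots v_m$ is a path starting at the root of an admissible tree,
and $T_j$ is the subtree rooted at $v_j$, then
$\prod_{j}R(T_j)\le\varepsilon^{-1}(1-\varepsilon/\lambda)^{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the roots of two admissible trees $T,T'$ to obtain a tree $T''$. By
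\eqref{eq:pivot}, the root pivot of $\lambda I-H_c(T'')$ is
$(\theta-t)(1-P(T)-P(T'))$, and all other pivots are positive. Regard the root
pivot as a function of the spectral parameter, above the eigenvalues of the
branches. It has derivative at least $1$ and vanishes at $\rho_c(T'')$. This
proves (i).

A single vertex has value $-\mu$. Adding a parent to the root applies $f$, so
the values of long paths tend to $0$. Thus (i) bounds $\max\PP$. Moreover
$P(T'')=P(T)+P(T')+\mu$, which completes (ii).

For (iii), attach a pendant vertex to the root of $T_1$. As $f(-\mu)<0$, all
pivots of the new tree are positive, so its spectral radius is at most
$\lambda-\varepsilon$. The same bound then holds for the principal submatrix
$H^+(T_1)$. The product in (iii) is the $(v_1,v_m)$ entry of
\[
 (\lambda I-H^+(T_1))^{-1}=\sum_{j\ge0}\lambda^{-j-1}H^+(T_1)^j,
\]
and the terms with $j<m-1$ do not contribute to it.
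\end{proof}

\section{Sums of branches}\label{sec:branch}

\begin{proposition}\label{prop:branch}
Assumption \eqref{eq:hyp} is impossible when $\mu<1$.
\end{proposition}

\begin{proof}
Let $\tau^*=f^{-1}(\mu)$. By \eqref{eq:basic}, $K\le(1+1/\mu)^2$, and therefore
\begin{equation}\label{eq:taubar}
 \tau^*\le\bar\tau:=\frac{(1+\mu)^2}{1+3\mu},\qquad
 1-\bar\tau=\frac{\mu(1-\mu)}{1+3\mu}.
\end{equation}
It suffices to show that $[0,\tau^*]\subseteq\PP$. Indeed, choose $j$ with
$0<1-j\mu\le\mu$. Then both $1-j\mu$ and $j\mu$ lie in $\PP$, contrary to
Lemma~\ref{lem:P}(i).

Suppose that some open interval $(\sigma,\tau)\subseteq(0,\tau^*)$ misses
$\PP$, and call $1-\omega(\sigma)/\omega(\tau)$ its \emph{defect}. All the
points $f^j(\mu)$, $j\ge0$, belong to $\PP$, and $f$ preserves defects. Pulling
back by $f$, we see that the largest defect $e\in(0,1)$ is attained by an
interval $(\sigma,\tau)\subseteq[\mu,\tau^*]$. Put
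\[
 \psi(m)=\frac{em(1-m)}{1-em}\le em,\qquad\text{so that}\qquad
 \frac e{\psi(m)}=\frac1m+\frac{1-e}{1-m}.
\]
Then $\tau-\sigma=\psi(\tau)$. By the maximality of $e$, for each
$m\in(0,\tau^*]$ there is $x\in\PP\cap[0,m)$ with $m-x\le\psi(m)$.

Write $\tau=(k-1)\mu+m$ with $0<m\le\mu$ and $k\ge2$. Starting from $r_0=m$,
choose nonnegative $x_1,\ldots,x_k\in\PP$ such that $r_i=r_{i-1}-x_i$ lies in
$(0,\psi(r_{i-1})]$. By Lemma~\ref{lem:P}(ii), the number
$\tau-r_k=(k-1)\mu+\sum_i x_i$ lies in $\PP$. Hence $r_k\ge\psi(\tau)$, that is,
\begin{equation}\label{eq:res}
 \frac e{r_k}\le\frac1\tau+\frac{1-e}{1-\tau}.
\end{equation}

If $k\ge3$, then $\mu<1/2$, $m\le\tau/3$ and $r_k\le e^3m$. Also
$1-\tau>m/5$ by \eqref{eq:taubar}. So \eqref{eq:res} gives $e^{-2}+5e\le16/3$.
But the AM--GM inequality gives $e^{-2}+5e\ge3(25/4)^{1/3}>5.5$.

If $k=2$, then
\[
 \frac e{r_2}\ge\frac1{r_1}+1-e\ge\frac1m+\frac{1-e}{em(1-m)}+1-e .
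\]
Insert this in \eqref{eq:res} and multiply by $m/(1-e)$. Using AM--GM and
$\tau(1-m)=\mu+m(1-\tau)\le\mu(2-\tau)$, we obtain
\begin{equation}\label{eq:k2}
 m\,\omega(\tau)\ge\frac{\mu}{\tau(1-e)}+\frac1{e(1-m)}
 \ge4\sqrt{\frac{\mu}{\tau(1-m)}}\ge\frac4{\sqrt{2-\tau}}.
\end{equation}
Recall that $m\le\tau/2\le\mu$. If $\tau\le2/\sqrt5$, then
$m\,\omega(\tau)\sqrt{2-\tau}\le\tau^2\sqrt{2-\tau}/(2-2\tau)$, and the right
side increases with $\tau$. If $\tau>2/\sqrt5$, then $\mu>1/\sqrt5$ and
\[
 m\,\omega(\tau)\le(\bar\tau-\mu)\,\omega(\bar\tau)
 =\frac{(1+\mu)^2}{\mu}\cdot\frac{1+2\mu}{1+3\mu},
\]
which decreases with $\mu$. In both cases
\[
 m\,\omega(\tau)\sqrt{2-\tau}\le
 \Bigl(2+\frac4{\sqrt5}\Bigr)\sqrt{2-\frac2{\sqrt5}}<3.99,
\]
contrary to \eqref{eq:k2}.
\end{proof}

\section{Caterpillars}\label{sec:cat}

We now assume \eqref{eq:hyp} and $\mu\ge1$, so that $K\le4$ by
\eqref{eq:basic}. We associate with the admissible caterpillars a closed set
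$U\subset(0,\infty)$ that is invariant under multiplication by $K$. We show
first that $U$ has a gap whose endpoints have ratio at least $4/3$, and then
that it cannot have one. A \emph{gap} of a closed set is a bounded component of
its complement. All decimals below are exact rational numbers.

\subsection{Blocks}

Attaching a leaf to the root increases $P$ by
\[
 p=\mu+f(-\mu)=\mu\Bigl(1-\frac1{K+(K-1)\mu}\Bigr)
  =\frac{c+1/(\lambda-c)}{\theta-t}.
\]
By \eqref{eq:tau0} and \eqref{eq:hyp}, $p<1$. This implies
$\theta-t>1/(\theta+t)$, and hence $K>3/2$. Put
\[
 r=1/p,\qquad q_0=r^2,\qquad \nu=\omega(p),\qquad \Lambda=\tfrac34K-1 .
\]
Since $p$ increases with $\mu$, and $1\le\mu\le1/(\theta-1)$, we have
\[
 \theta-1+\frac{\theta-1}{\theta^2+\theta}\le r\le1+\frac1{2K-2}.
\]
On $[1.84,2]$ the fraction on the left is at least $0.16$, and $r>1$ always.
Using also $1.68r\le\frac79(r^2+1.08^2)$, we get
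\begin{equation}\label{eq:par}
\begin{gathered}
 \nu>1,\qquad 1<r\le1+\frac1{2K-2}<2,\qquad r\ge\theta-0.84,\\
 K\le\tfrac{16}9q_0+1.613,\qquad \Lambda\le\min\{2,\ 1.55q_0\}.
\end{gathered}
\end{equation}

Let $F_E(\xi)=1+q_0\,\omega(\xi)$ for $0\le\xi<1$, and let
$S=\{\nu^2K^j:j\in\mathbb Z\}$. A direct calculation gives
\begin{equation}\label{eq:leaf}
 \omega(x+p)=\nu F_E(\nu\,\omega(x))\qquad(0\le x<1-p).
\end{equation}

\begin{definition}
A \emph{block} of length $n\ge1$ is a sequence $B=(s_1,\ldots,s_{n-1})$ of
elements of $S$ such that
\[
 F_B(\xi)=F_E\bigl(s_1F_E(s_2\cdots s_{n-1}F_E(\xi)\cdots)\bigr)
\]
is defined at $\xi=0$, that is, every argument of $F_E$ is then less than $1$.
The block of length one is $E$.
\end{definition}

Because $F_E\ge1$ and $\nu>1$, each $s_i$ equals $\nu^2K^{-\ell_i}$ with
$\ell_i\ge1$. By \eqref{eq:basic} and \eqref{eq:leaf}, $B$ describes an
admissible caterpillar. It has one leaf at the root and at each of $n-1$ further
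spine vertices, with successive distances $\ell_1,\ldots,\ell_{n-1}$, and it
ends in a long path. As that path grows, the value $P$ at the root tends to
$\omega^{-1}(\nu F_B(0))$. By monotonicity, consecutive terms of a block form a
block.

\begin{lemma}[Joining blocks]\label{lem:join}
For each block $B$ there are $g,g'\ge1$ and $q>0$ such that $F_B$ has domain
$[0,1/g')$ and
\[
 F_B(\xi)=g\bigl(1+q\,\omega(g'\xi)\bigr).
\]
The reversed sequence is a block with data $(g',g,q)$. If $B_i$ has data
$(g_i,g_i',q_i)$ and $s\in S$, then the concatenation $(B_1,s,B_2)$ is a block
if and only if $x:=sg_1'g_2<1$. In that case its data are
\begin{equation}\label{eq:join}
\begin{gathered}
 g=g_1(1+q_1\omega(x)),\qquad g'=g_2'(1+q_2\omega(x)),\\
 q=\frac{q_1q_2x}{(1-x+q_1x)(1-x+q_2x)}=\frac{1-g_1/g}{x+(1-x)/q_2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The block $E$ has data $(1,1,q_0)$. Proceed by induction on the length. The
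M\"obius map $F_{B_1}(sF_{B_2}(\xi))$ is defined at $0$ exactly when $x<1$. Its
value at $0$ is the stated $g$, its pole is $1/g'$, and its derivative at $0$ is
$q_1q_2xg_1g_2'/(1-x)^2=qgg'$. The formulas are symmetric under reversal.
\end{proof}

We call $g,g'$ the \emph{phases} of the two ends of $B$, we call $q$ its
\emph{coupling}, and we call $x$ the \emph{link} of the join.

\begin{lemma}\label{lem:finite}
The blocks with coupling at least $1/4$ have bounded length.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_m$ be the limiting values on the spine, from the root to the
last vertex that carries a leaf. Then $m\ge n$, and the chain rule gives
\[
 q\le qgg'=F_B'(0)=\nu^{-2}(1-P_1)^{-2}\prod_{j=2}^mf'(P_j).
\]
By \eqref{eq:pivot} and Lemma~\ref{lem:P}(ii),(iii), the right side tends to
zero uniformly as $m\to\infty$.
\end{proof}

Let $U$ be the closure in $(0,\infty)$ of the set of numbers $K^jg$, where $g$
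is a phase and $j\in\mathbb Z$. Then $1\in U$, and Lemma~\ref{lem:join} shows
that every block satisfies
\begin{equation}\label{eq:inv}
 g(1+q\,\omega(\xi))\in U\qquad\text{for all }\xi\in\nu^2g'U\text{ with }\xi<1.
\end{equation}
Let $\gamma$ be the largest ratio $b/a$ over the gaps $(a,b)$ of $U$, with
$\gamma=1$ if there are no gaps.

\subsection{A gap lemma}

\begin{proposition}\label{prop:gap}
We have $\gamma\ge4/3$.
\end{proposition}

\begin{proof}
Suppose that $\gamma<4/3$. Call $\omega^{-1}(\nu K^{-\ell}g)$, for $\ell\ge0$, a
\emph{value} of the block with phase $g$, and let $X\subseteq\PP$ be the closure
of the set of all values. By Lemma~\ref{lem:P}(i), the sets $X$ and $1-X$ are at
distance at least $\eta$. Call a gap of $X$ \emph{essential} if it meets $1-X$.
There are finitely many essential gaps. Since $0,p\in X$ and $0<1-p<p$, at least
one of them lies in $[0,p]$.

Let $(u_1,u_2)$ be a shortest essential gap, and let $d$ be its length. A point
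$x\in(0,p]$ lies in $X$ exactly when $\omega(x)/\nu\in U$. So each gap of $X$ in
$[0,p]$ is shorter than one third of its left endpoint. Whether or not
$(u_1,u_2)$ lies in $[0,p]$, it follows that $d<u_1/3$.

Let $v$ be the largest point of $1-X$ in $(u_1,u_2)$. Then $y_0=1-v$ is the
right endpoint of the gap of $X$ that contains $1-u_2$. That gap is essential,
so $X$ misses $(y_0-d,y_0)$. The point $z=1-u_1$ lies in $1-X$, and
$y_0<z<y_0+d$. We shall enclose $z$ in a gap shorter than $d$, which is a
contradiction.

Choose a shortest block $B$ having a value $y\in[y_0,z)$. Let $y^-$ be the
value, with the same $\ell$, of the block obtained by deleting the last term of
$B$; put $y^-=0$ if $B=E$. Then $y^-\le y_0-d\le y-d$. Write $\phi=\omega(y)$
and $\phi^-=\omega(y^-)$. Since $q_0\ge1$, formula \eqref{eq:join} gives
$q\ge1-\phi^-/\phi$.

The map $M(\xi)=\omega^{-1}\bigl(\phi(1+q\,\omega(\xi))\bigr)$ increases from
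$y$ to $1$ on $(0,1)$. By Lemma~\ref{lem:join}, it sends the points of
$W=\nu^2g'U$ in $(0,1)$ into $X$. We have
\[
 \frac1{M(\xi)-y}=\frac{C_1}\xi-C_2,\qquad
 C_1=\frac{(1+\phi)^2}{q\phi},\qquad C_2=C_1-(1+\phi),
\]
where
\[
 C_2\le\frac{(1+\phi)(1+\phi^-)}{\phi-\phi^-}=\frac1{y-y^-}\le\frac1d,
 \qquad C_1-C_2=\frac1{1-y}<\frac1{3d}.
\]
As $z\notin X$, the point $M^{-1}(z)$ lies in a gap $(\xi_1,\xi_2)$ of $W$, and
$\xi_2<\frac43\xi_1$. With $e=M(\xi_1)-y<d$ we get
\[
 \frac{C_1}{\xi_2}-C_2>\frac34\Bigl(\frac1e+C_2\Bigr)-C_2
 \ge\frac3{4e}-\frac1{4d}>\frac1{2d}.
\]
Hence $\xi_2<1$, and
\[
 M(\xi_2)-M(\xi_1)<\frac{4ed}{3d-e}-e=\frac{e(d+e)}{3d-e}<d.
\]
The points $M(\xi_1)<z<M(\xi_2)$ give the required gap.
\end{proof}

\subsection{Three restrictions imposed by the largest gap}

Fix a gap $(a,b)$ of $U$ with $b=\gamma a$ and $1\le a<b\le K$. By
Proposition~\ref{prop:gap}, $a\le3b/4\le\Lambda+1$. Since $S$ and $U$ are
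invariant under multiplication by $K$, we may multiply phases by powers of $K$
when using \eqref{eq:join} and \eqref{eq:inv}. Each phase has a unique such
multiple in $[b/K,a]$, called its \emph{reduced} form. The phase $1$ of $E$ is
reduced. If $g_1$ is reduced, then the number $g$ in \eqref{eq:join} is either
reduced or at least $b$.

Put
\[
 \kappa(z)=(z-1)\bigl(\tfrac34z-1\bigr).
\]
This function increases for $z\ge4/3$, and $b/g\ge4/3$ for every reduced $g$.

\begin{lemma}\label{lem:F}
A block with reduced phase $g$ and coupling $q$ satisfies
\[
 q\le(a/g-1)(b/g-1)\le\kappa(b/g).
\]
In particular, $b\ge7/3$.
\end{lemma}

\begin{proof}
Define $\xi_1,\xi_2$ by $q\,\omega(\xi_1)=a/g-1$ and $q\,\omega(\xi_2)=b/g-1$.
By \eqref{eq:inv}, the interval $(\xi_1,\xi_2)$ misses $\nu^2g'U$. Hence
$\xi_2\le\gamma\xi_1$, which rearranges to the first inequality. The second
follows from $a\le3b/4$. For the block $E$ we get $\kappa(b)\ge1=\kappa(7/3)$.
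\end{proof}

\begin{lemma}[Crossing]\label{lem:C}
In \eqref{eq:join}, suppose that $g_1$ is reduced, $q_2\ge1/4$ and $g\ge b$.
Then $q\ge1/4$.
\end{lemma}

\begin{proof}
Put $z=g/g_1\ge b/g_1$. Lemma~\ref{lem:F} gives $q_1\le\kappa(z)$, so
$x=(z-1)/(z-1+q_1)\ge4/(3z)$. Therefore $q\ge(1-1/z)/(4-3x)\ge1/4$.
\end{proof}

\begin{lemma}[Rotation]\label{lem:R}
Let a block have reduced phases $g,g'$ and coupling $q$. If $s\in S$ and
$sgg'(1+\sqrt q)^2>1$, then $sg'a\ge1$ and $sga\ge1$.
\end{lemma}

\begin{proof}
By reversal it is enough to prove the first inequality. Suppose that $sg'a<1$.
Then $\sigma=\sqrt{sgg'}<1$. The set $V=(\sigma/g)U$ contains $\sigma$. It has
the gap $I=(a',\gamma a')$, where $a'=\sigma a/g\in[\sigma,1/\sigma)$. The map
\[
 \Theta(\phi)=\sigma(1+q\,\omega(\sigma\phi))
\]
is an increasing bijection from $[0,1/\sigma)$ to $[\sigma,\infty)$. By
\eqref{eq:inv}, it sends points of $V$ to points of $V$.

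Put $\beta=(1+\sigma^2(1-q))/\sigma$ and $\Pi(\phi)=\phi^2-\beta\phi+1$. The
hypothesis $\sigma(1+\sqrt q)>1$ says that $\beta<2$, so $\Pi>0$ on
$[0,\infty)$. One checks that
\[
 \Theta(\phi)-\phi=\frac{\sigma\,\Pi(\phi)}{1-\sigma\phi},\qquad
 \Pi(\Theta(\phi))=\Theta'(\phi)\,\Pi(\phi).
\]
By the first identity, $\Theta(\phi)-\phi$ is bounded below by a positive
constant. The successive preimages of $I$ miss $V$, so none contains $\sigma$,
and one of them, say $J$, lies in $(0,\sigma)$. By the second identity, $I$ and
$J$ have the same measure with respect to $d\phi/\Pi(\phi)$.

In the variable $v=\log\phi$ this measure is $dv/(2\cosh v-\beta)$, and its
density decreases strictly with $|v|$. The interval $I$ becomes an interval of
length $\log\gamma$ whose left endpoint lies in $[\log\sigma,-\log\sigma)$. The
interval $J$ becomes one of length at most $\log\gamma$ contained in
$(-\infty,\log\sigma)$. So $J$ has strictly smaller measure than $I$, a
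contradiction.
\end{proof}

\subsection{Excluding the largest gap}

From now on, $s$ is the least element of $S$ with $s(1+r)^2>1$, and $N=sK$. By
\eqref{eq:par} and by Lemma~\ref{lem:R} applied to $E$,
\begin{equation}\label{eq:s}
 s\le\frac K{(1+r)^2}\le\Bigl(\frac{\theta}{\theta+0.16}\Bigr)^2<0.86,
 \qquad sa\ge1 .
\end{equation}
Consequently every reduced phase $g$ satisfies
\begin{equation}\label{eq:third}
 sg\ge\frac{sb}K\ge\frac1{\Lambda+1}\ge\frac13 .
\end{equation}

Call an end with reduced phase $g$ \emph{free} if $sg<1$, and \emph{blocked}
otherwise. A \emph{step} joins $E$ to a free end with link $x=sg$. If the old
coupling is $q$, then the new end has phase $h$ and the new coupling is
$\Phi(h,q)$, where
\begin{equation}\label{eq:step}
 h=1+q_0\,\omega(x),\qquad
 \Phi(h,q)=\frac{1-1/h}{x+(1-x)/q}=\frac{(h-1)(h-1+q_0)}{h\,(h-1+q_0/q)} .
\end{equation}
We call this unreduced number $h$ the \emph{height} of the step. The function
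$\Phi$ increases with $q$. For $q\le1$ it also increases with $h$ and decreases
with $q_0$.

One step from $E$ gives the block $E_2=(s)$. Both its phases equal $h_0$, and
its coupling is $\bar q$, where
\begin{equation}\label{eq:dimer}
 h_0=1+q_0\,\omega(s),\qquad
 \bar q=\frac{q_0^2s}{(1-s)^2h_0^2}\ge s .
\end{equation}

\begin{lemma}\label{lem:h0}
We have $h_0\ge b$.
\end{lemma}

\begin{proof}
Otherwise $h_0$ is reduced, and Lemma~\ref{lem:F} gives
$q_0^2s/(1-s)^2\le(a-h_0)(b-h_0)$. If $s\ge0.43$, the left side exceeds
$1.32q_0^2$, and $h_0\ge1+0.754q_0$. But then \eqref{eq:par} gives
$b-h_0\le1.64q_0$ and $a-h_0\le0.796q_0$, whose product is less than
$1.31q_0^2$. Hence $s<0.43$, and $w:=sb<1.72$.

By Lemma~\ref{lem:finite}, there is a longest block $B$ with coupling at least
$1/4$. Let $g$ be a reduced phase of $B$. Since $\kappa(1.72)<1/4$,
Lemma~\ref{lem:F} gives $b/g>1.72$, so this end is free. Make a step there,
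with link $x=sg$, height $h_1$ and new coupling $q_1\ge(1-1/h_1)/(4-3x)$. By
Lemma~\ref{lem:C} and the choice of $B$, the phase $h_1$ is reduced.

Suppose that the new end is blocked. Then $h_1\ge1/s$. Since $x\ge w/4$,
Lemma~\ref{lem:F} gives
\[
 \frac{0.57}{4-3w/4}\le q_1\le\kappa(w).
\]
This is false, because $\kappa(w)(4-3w/4)$ increases on $[4/3,1.72]$ and is less
than $0.566$ at $1.72$.

So we can make a second step at the new end, with link $x'=sh_1$, height $h_2$
and new coupling $q_2$. The resulting block is a join of $E_2$ with $B$. As
$h_0$ is reduced, Lemma~\ref{lem:C} and the choice of $B$ show that $h_2$ is
reduced too. By \eqref{eq:par}, \eqref{eq:s} and \eqref{eq:third},
\[
 h_1\ge1+\frac{q_0}\Lambda\ge1.645,\qquad q_1>\frac18,\qquad
 x'\ge\frac{1.645}{\Lambda+1}>\frac12 .
\]
Therefore
\[
 h_2\ge1+\frac{1.645\,q_0}{\Lambda-0.645}
 \ge1+\frac{1.645}{1.55}\cdot\frac2{1.355}>2.56,\qquad
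 q_2\ge\frac{1-1/2.56}{4.5}>0.13 .
\]
But Lemma~\ref{lem:F} gives $q_2\le\kappa(4/2.56)=\kappa(25/16)<0.1$.
\end{proof}

\begin{lemma}\label{lem:steps}
Every step from a block with coupling at least $1/4$ has height at least $b$,
and it produces a block with coupling at least $1/4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:h0} says that $s\ge(b-1)/(b-1+q_0)$, and the link satisfies
$x\ge sb/K$. Hence the height satisfies
\[
 h\ge1+\frac{q_0\,b(b-1)}{(b-1)(K-b)+Kq_0}\ge\frac K{K+1-b},
\]
where the second inequality uses $q_0\ge1$. Thus $b/h\le(K+1)^2/(4K)\le25/16$.
If $h<b$, then Lemma~\ref{lem:F} bounds the new coupling by
$\kappa(25/16)<0.1$. On the other hand, $h\ge\frac{16}{25}\cdot\frac73>1.49$ and
$x\ge1/3$, so the new coupling is at least $(1-1/1.49)/3>0.1$. Hence $h\ge b$,
and Lemma~\ref{lem:C} gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:N}
Let $0.4\le q_*\le1$. Suppose that a block has reduced phases $g,g'$ and
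coupling $q\ge q_*$, and that $(s/K)gg'(1+\sqrt q)^2>1$. Then $N>2+1.8q_*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:R}, applied with $s/K$, gives $g,g'\ge K/(sa)$. Hence
$b/g\le3N/4$, and $x=sg'/K$ satisfies $Y:=1/\omega(x)\le\Lambda$. Put
$z=b/\max\{g,g'\}$. Then $x<1/z$ and $q\le\kappa(z)$, so
$1+q\,\omega(x)<3z/4$.

Join $E$ to the end with phase $g'$, using the link $x$. By the last inequality,
the phase $\tilde g=g(1+q\,\omega(x))$ of the other end is still reduced. With
$u=1+q_*/2$ we have $\tilde g\ge gu$. By \eqref{eq:join} and \eqref{eq:par}, the
new coupling $\tilde q$ satisfies
\[
 \frac1{\tilde q}=\frac{1+Y/q}{1+Y}\Bigl(1+\frac Y{q_0}\Bigr)
 \le\frac{1+2/q_*}3\cdot2.55=\frac{17u}{10q_*}.
\]
Lemma~\ref{lem:F} gives $\tilde q\le\kappa(3N/(4u))$. If $N\le2+1.8q_*$, then
multiplication by $u^2$ yields
\[
 \tfrac{10}{17}\,q_*\bigl(1+\tfrac12q_*\bigr)\le(0.5+0.85q_*)(0.125+0.5125q_*).
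\]
The left side minus the right side is a concave quadratic in $q_*$ that is
positive at $0.4$ and at $1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cat}
Assumption \eqref{eq:hyp} is impossible when $\mu\ge1$.
\end{proposition}

\begin{proof}
Start from $E$ and make steps as long as possible, always using the newest end
when it is free. By Lemmas~\ref{lem:steps} and~\ref{lem:finite}, the process
stops at a block $B$ with both ends blocked. Let $q$ be its coupling. Its
reduced phases satisfy $(s/K)gg'\ge1/N$. So if $q\ge q_*$ and
$0.4\le q_*\le1$, then either $N\ge(1+\sqrt{q_*})^2$ or Lemma~\ref{lem:N}
applies. In particular,
\begin{equation}\label{eq:imp}
 q\ge\tfrac37\Rightarrow N>2.73,\qquad
 q\ge\tfrac12\Rightarrow N>2.9,\qquad
 q\ge\tfrac59\Rightarrow N>3 .
\end{equation}

The last step has height at least $b$ and produces a blocked end. Its height is
therefore at least $K/s\ge(1+r)^2$, and
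\[
 q\ge\Phi\bigl((1+r)^2,\tfrac14\bigr)=\frac{2r(2+r)}{(1+r)(2+5r)}\ge\frac37,
\]
because $1<r<2$. Thus $N>2.73$. Since $s\le K/4$, it follows that $K>3.3$.

Next we locate $h_0$. The expression $2.03((1+r)^2-K)-r^2$ increases with $r$.
At $r=\theta-0.84$ it is a concave function of $\theta$ that is positive at
$1.8$ and at $2$. So \eqref{eq:s} gives
\[
 h_0\le1+\frac{Kr^2}{(1+r)^2-K}\le1+2.03K<\tfrac73K\le Kb .
\]
Hence the reduced phase of $E_2$ is $h_0/K$.

\emph{Case 1: $s\ge3/4$.} By \eqref{eq:dimer},
\[
 \sqrt s\,h_0(1+\sqrt{\bar q})=\sqrt s+\frac{q_0s}{1-\sqrt s}
 \ge0.866+5.59q_0>K^{3/2}.
\]
For $K\le3.4$ the last inequality follows from $q_0\ge1$. For $3.4\le K\le4$,
use $q_0\ge\frac9{16}(K-1.613)$, check the two endpoints, and use convexity.
Thus Lemma~\ref{lem:N} applies to $E_2$ with $q_*=s$. It gives
$4s\ge N>2+1.8s$, so $s>0.9$, contrary to \eqref{eq:s}.

\emph{Case 2: $s<3/4$.} Now $N<3K/4\le3$ and $K/s>4K/3$. If $B=E_2$, then
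$q\ge s\ge N/4>5/9$, and \eqref{eq:imp} gives a contradiction. Otherwise $E_2$
is not blocked, so $h_0<K/s$. The last step is then higher than $h_0$, so its
link exceeds $s$, and it was made at an end with reduced phase greater than $1$.

It follows that the preceding step had height greater than $K$. Indeed, the end
created by that step was either used in the last step or blocked. In both cases
its reduced phase exceeds $1$, while its height is at least $b$. Hence
\[
 q\ge\Phi\bigl(K/s,\ \Phi(K,\tfrac14)\bigr).
\]
We apply this bound twice, using $q_0\le(1+1/(2K-2))^2$. In each row of the
table, the first entry implies the others, and the last entry comes from
\eqref{eq:imp}.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$N>$ & $K>$ & $q_0\le$ & $K/s>$ & $\Phi(K,\frac14)>$ & $q>$ & so $N>$\\
\midrule
$2.73$ & $3.64$ & $1.42$ & $4.85$ & $0.35$ & $0.52$ & $2.9$\\
$2.9$  & $3.86$ & $1.39$ & $5.14$ & $0.37$ & $0.56$ & $3$\\
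\bottomrule
\end{tabular}
\end{center}
This contradicts $N<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated values of $\alpha$ are those with $0\le c\le1$. By
Propositions~\ref{prop:branch} and~\ref{prop:cat}, assumption \eqref{eq:hyp}
never holds. So the $B_\alpha$-spectral radii of trees are dense in
$(\tau_0(\alpha),\infty)$, and they accumulate at every point of
$[\tau_0(\alpha),\infty)$.
\end{proof}

\section{The remaining parameters}\label{sec:onset}

The upper bound in Theorem~\ref{thm:onset} comes from attaching leaves greedily,
as in \cite{Shearer}, but to a regular graph of large girth in place of a path.

\begin{proof}[Proof of Theorem~\ref{thm:onset}]
For the lower bound put $m=\lfloor c\rfloor$. A graph of maximum degree at most
$m$ has $B_\alpha$-spectral radius at most
$(a_\alpha+b_\alpha)m\le a_\alpha(m+1)$. In any other graph, take the
$2\times2$ principal submatrix on a vertex of maximum degree and a neighbor.
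This shows that the spectral radius is at least the largest eigenvalue of
\[
 \begin{pmatrix}a_\alpha(m+1)&b_\alpha\\ b_\alpha&a_\alpha\end{pmatrix},
\]
which exceeds $a_\alpha(m+1)$. No spectral radius lies strictly between these
two numbers.

For the upper bound put $d=\lceil c\rceil+2$, and let
$\lambda>cd+2\sqrt{d-1}$. Suppose that $|\rho_c(G)-\lambda|\ge\varepsilon>0$ for
all connected bipartite graphs $G$. The interval theorem \eqref{eq:Id} then
forces $\lambda>(c+1)d$. Put $\delta=c+1/(\lambda-c)$. Since $d\ge3$ and
$\lambda-c>2$,
\begin{equation}\label{eq:delta}
 \delta\le d-1-\frac1{d-1}.
\end{equation}
Choose an integer $n>\delta/\varepsilon$ and a connected bipartite $d$-regular
graph $G$ of girth greater than $2n$. Such a graph is obtained from \cite{ES} by
taking a component of a bipartite double cover. We have
$\rho_c(G)=(c+1)d<\lambda$.

Attach leaves to the vertices of $G$ until no further leaf can be attached while
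keeping $\rho_c<\lambda$. Let $k_v$ be the number of leaves at $v$. Eliminating
the leaves shows that
\[
 M=\bigl(\lambda I-H_c(G)-\delta\operatorname{diag}(k_v)\bigr)^{-1}
\]
is a principal submatrix of the resolvent of the resulting graph. Hence $M$ is
positive definite, its entries are positive, and $\|M\|\le1/\varepsilon$. By
maximality, $M^{-1}-\delta e_ve_v^T$ is not positive definite. So
$M_{vv}\ge1/\delta$ for every $v$.

Put $C_{uv}=M_{uv}/\sqrt{M_{uu}M_{vv}}$. If $u$ and $v$ are adjacent, the Schur
complement of $M^{-1}$ onto $\{u,v\}$ has off-diagonal entry at most $-1$. This
Schur complement is the inverse of the corresponding $2\times2$ submatrix of
$M$, so
\[
 \frac{C_{uv}}{1-C_{uv}^2}\ge\sqrt{M_{uu}M_{vv}}\ge\frac1\delta .
\]
By \eqref{eq:delta}, $C_{uv}\ge1/(d-1)$.

Expand $M_{uw}$ as a sum over weighted walks. The walks through $v$ contribute
$M_{uv}M_{vw}/M_{vv}$, and therefore $C_{uw}\ge C_{uv}C_{vw}$. It follows that
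$M_{uw}\ge\delta^{-1}(d-1)^{-j}$ when $u$ and $w$ are at distance $j$. For
$1\le j\le n$ there are $d(d-1)^{j-1}$ vertices at distance $j$ from $u$. So
every row sum of $M$ is at least $n/\delta>1/\varepsilon$, contrary to
$\|M\|\le1/\varepsilon$. Thus the values $\rho_c(G)$ of connected bipartite
graphs are dense above $cd+2\sqrt{d-1}$, and multiplication by $b_\alpha$
completes the proof.
\end{proof}

\section{Concluding remarks and open directions}

The limit points of the Laplacian and signless Laplacian spectral radii are now
completely known, and trees realize the whole half-line. This answers the
Laplacian cases of problems (P1) and (P3) of \cite{BHOT}, and the Laplacian case
of (P2) for general trees. For $c>1$ we have not found $\Gamma^*(\alpha)$
exactly. Three questions remain.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=2.6em]
\item The half-line above $\tau_0(\alpha)$ is filled for $c\le1$ and is not
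filled for $c\ge3$. What happens for $1<c<3$?
\item Can the two bounds of Theorem~\ref{thm:onset} be replaced by a formula for
$\Gamma^*(\alpha)$?
\item Section~\ref{sec:cat} uses only caterpillars, whereas
Section~\ref{sec:branch} uses trees with unrestricted branching. Do the linear
trees of \cite{BOT} suffice for the Laplacian limit points above $9/2$?
\end{enumerate}

\end{document}
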